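# Supercuspidal L-packets from commuting lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha attached a packet of supercuspidal representations to each discrete parameter $W_F\to{}^LG$ of a tame group, for $p$ not too small. He parametrized it by the irreducible representations of a component group. We give a short proof of this theorem, in all depths and for all rigid inner forms. The main observation is that commuting elements of a Weyl group, extended by pinned automorphisms, have commuting lifts.

## 1. Introduction

### 1.1. Previous results and what is new

DeBacker and Reeder [DR] constructed L-packets for regular depth-zero parameters of unramified groups. Kaletha [KalR] treated regular parameters of any depth. His paper [Kal] removes regularity, and its main result is the Theorem below. Without regularity, the representation attached to a torus and a character can be reducible with multiplicities, and the centralizer of the parameter can be non-abelian.

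The proof in [Kal] uses:

1. Lusztig's multiplicity one theorem [Lu];
2. the geometric intertwining operators of [BDR], extended to disconnected groups, with a theory of their normalization;
3. reductions to simple factors, with separate arguments in type $D_{2n}$, to show that three cohomology classes vanish;
4. the local Langlands correspondence for disconnected tori [KalD];
5. L-embeddings of twisted Levi subgroups [KalDC].

Later work, such as [FKS], [SX], [CF] and [AO], builds on this construction. The papers [So] and [Mi] treat more general finite or depth-zero representations, using Jordan decomposition for disconnected groups. I know of no other proof of the full theorem.

**What is new is the proof, which uses none of items 1–5.** Both sides of the correspondence are governed by twisted group algebras of one finite abelian group. Such an algebra is determined by its commutators, so it suffices to study two commuting Weyl group elements at a time. There are three steps.

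- Commuting elements have commuting lifts (§2). This one fact serves the finite group, the $p$-adic group and the dual group.
- Commutators of intertwining operators can then be read off from a Whittaker line (§4).
- The commutators on the two sides agree, by functoriality of a standard duality pairing (§6).

Several ideas come from elsewhere. From [Kal] I take the reduction to depth zero, the comparison of two extensions through complexes of tori, the root comparison in Lemma 3(iii), and the characters used in Proposition 5(ii). Lemma 1 repackages [LS, §2]. Inflation of $\chi$-data is from [KalDC]. Normalizing operators on a Whittaker line is a familiar device, used for instance by Shahidi and by Späth. I have not found Lemma 2 in the literature.

### 1.2. Definitions

Let $F$ be a non-archimedean local field with residue field $k$ of characteristic $p$. Let $\Gamma\supset W\supset I\supset P$ be its Galois, Weil, inertia and wild inertia groups.

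Let $G$ be a pinned quasi-split reductive $F$-group that splits over a tame extension, with torus $T$, roots $R$ and Weyl group $\Omega$. As in [Kal], assume that $p$ is odd, good for $G$, and prime to the connection index. This holds if $p\nmid|\Omega|$, unless $G$ is a torus, in which case the theorem is classical.

For a Langlands parameter $\varphi:W\to\widehat G\rtimes W$, let $S_\varphi$ be its centralizer in $\widehat G$. Call $\varphi$ *discrete* if $S_\varphi/Z(\widehat G)^\Gamma$ is finite. Call it *torally wild* if $\varphi(P)$ projects into a torus of $\widehat G$.

**Pairs.** A *pair* $(S,\theta)$ consists of a twist $S$ of $T$ by a cocycle $\Gamma\to\Omega$ and a character $\theta$ of $S(F)$. The group $\Omega$ permutes the pairs. Let $\Omega(F)$ consist of the elements that act $F$-rationally on $S$, and put
$$A=\{u\in\Omega(F):u\theta=\theta\}.$$
Identify $\widehat S$ with $\widehat T$ as a group, and coroots of $S$ with roots of $\widehat T$. Let $\varphi_\theta\in Z^1(W,\widehat S)$ represent $\theta$.

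Suppose that $S$ splits over a tame extension $E$. Then $\varphi_\theta|_P$ and $\theta|_{S(F)_{0+}}$ determine each other [Yu2, Thm. 7.10]. Put
$$R^0=\{\alpha:\theta\circ \mathrm{Nm}_{E/F}\circ\alpha^\vee(1+\mathfrak p_E)=1\}=\{\alpha:\alpha^\vee(\varphi_\theta(P))=1\}.$$
By the hypothesis on $p$, the centralizer of $\varphi(P)$ is a connected Levi subgroup whenever $\varphi$ is torally wild [KalR, Lemma 5.2.2]. In particular the centralizer $\widehat M$ of $\varphi_\theta(P)$ is the Levi subgroup with roots $(R^0)^\vee$. Let $\Omega^0$ be its Weyl group.

The pair is *non-singular* ("tame $F$-non-singular elliptic" in [Kal]) if the following hold.

- **(N1)** $S$ is tame and elliptic.
- **(N2)** $I$ preserves a positive system in $R^0$.
- **(N3)** Let $S'$ be the maximal unramified subtorus of $S$, split by an unramified extension $F'$. For each coroot $\lambda\in X_*(S)^I$ of the restricted root system $R^0|_{S'}$, the character $\theta\circ\mathrm{Nm}_{F'/F}\circ\lambda$ is non-trivial on $O_{F'}^\times$.

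**The parameter of a pair.** Assume (N1) and (N2). Let $\Sigma_1$ be the image of $R\smallsetminus R^0$ in $X^*(S)_{\mathbb Q}/\mathbb QR^0$. Kaletha assigns tame $\chi$-data to $\Sigma_1$ by an explicit formula with Gauss sums ([FKS, §4], [Kal, §3.5]). We use only that this rule is $\Omega$-equivariant and depends only on $\theta|_{S(F)_{0+}}$. The theorem holds for every such rule.

Inflate these data to $R\smallsetminus R^0$. For $\alpha\in R^0$, let $\chi_\alpha$ be unramified quadratic if $-\alpha\in\Gamma\alpha$, and trivial otherwise. Langlands and Shelstad [LS, §2.6] attach to these data a homomorphism $\xi:W\to N(\widehat T)\rtimes W$, defined up to $\widehat T$-conjugacy. Put
$$\varphi_{S,\theta}=\varphi_\theta\cdot\xi .$$
Replacing the pair by its image under $w\in\Omega$ conjugates $\varphi_{S,\theta}$ by a lift of $w$ [LS, (2.6.2)].

**The packet.** Fix a finite central subgroup $Z\subset G$. All rigid inner twists $G'$ are taken with respect to $Z$ ([KalRI], and [Di1] in positive characteristic). An $F$-embedding $j:S\to G'$ is *admissible* if over $F^s$ it is conjugate to the inclusion of $T$. For a non-singular pair it yields a representation $\pi_j$ of $G'(F)$, whose construction is recalled in §5.

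For $\varphi=\varphi_{S,\theta}$, let $\Pi_\varphi$ be the set of isomorphism classes of $(G',\pi)$, where $\pi$ is an irreducible constituent of some $\pi_j$. Let $S_\varphi^+$ and $\widehat S^+$ be the preimages of $S_\varphi$ and $\widehat S^\Gamma$ in the dual group of $G/Z$.

Call an admissible $j_0:S\to G$ *good* if any two elements of $A$ have commuting lifts in $G(F)$.

### 1.3. The theorem

**Theorem.**

**(a)** *The map $(S,\theta)\mapsto\varphi_{S,\theta}$ is a bijection from $\Omega$-orbits of non-singular pairs to $\widehat G$-conjugacy classes of torally wild discrete parameters. If $p\nmid|\Omega|$, every discrete parameter is torally wild. The group $A$ is abelian, and there is an exact sequence*
$$1\to\pi_0(\widehat S^+)\to\pi_0(S_\varphi^+)\to A\to1 .$$

**(b)** *Let $N_j\subset G'(F)$ be the stabilizer of $(jS,j\theta)$. Let $\mathrm{Irr}(N_j,\theta)$ be the set of its irreducible representations on which $S(F)$ acts by $\theta$. Then*
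$$\pi_j\cong\bigoplus_{\varrho\in\mathrm{Irr}(N_j,\theta)}\pi_{j,\varrho}^{\oplus\dim\varrho},$$
*where the $\pi_{j,\varrho}$ are pairwise inequivalent irreducible supercuspidal representations. The representations attached to two embedded non-singular pairs are isomorphic if the pairs are $G'(F)$-conjugate, and disjoint otherwise. Hence distinct parameters have disjoint packets.*

**(c)** *Good embeddings exist, and include the base embeddings of [Kal, §4.4]. Fix one, $j_0$. For a character $\eta$ of $\pi_0(\widehat S^+)$, let $j_\eta:S\to G_\eta$ have invariant $\eta$ relative to $j_0$. There is a bijection*
$$\mathrm{Irr}\,\pi_0(S_\varphi^+)\longrightarrow\Pi_\varphi,\qquad\rho\mapsto\pi_\rho,$$
*such that, for all $\rho$ and $\eta$, the multiplicity of $\pi_\rho$ in $(G_\eta,\pi_{j_\eta})$ equals the multiplicity of $\eta$ in $\rho$.*

In particular, the central character of $\rho$ determines the rigid inner twist that carries $\pi_\rho$. As in [Kal], the bijection involves choices. Over each orbit $A\eta$ it is specified up to twisting by a character of the stabilizer $A_\eta$.

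The packets are Kaletha's, so the results of [Kal] and [FKS] on genericity and characters apply to them. I do not reprove those results.

## 2. Commuting lifts

Let $\Sigma$ be a finite set with a fixed-point-free involution $\alpha\mapsto-\alpha$. Let a group $\mathcal G$ act on $\Sigma$, commuting with the involution, and also on a field $\mathbb F$.

A *frame* on $\Sigma$ consists of:

- $\mathbb F$-lines $\ell_\alpha$ for $\alpha\in\Sigma$;
- a semilinear action of $\mathcal G$ on $\bigoplus\ell_\alpha$ with $g\ell_\alpha=\ell_{g\alpha}$;
- equivariant perfect pairings $\ell_\alpha\times\ell_{-\alpha}\to\mathbb F$ with $\langle e,e'\rangle=-\langle e',e\rangle$.

Frames pull back along equivariant maps $\Sigma'\to\Sigma$ that commute with the involution.

Consider any pinned split reductive $\mathbb F$-group, with roots $R$, torus normalizer $N$ and Weyl group $\Omega$. Let a group $\mathcal P$ act on it semilinearly, preserving the pinning. The Tits section $n:\Omega\rtimes\mathcal P\to N(\mathbb F)\rtimes\mathcal P$ satisfies [LS, Lemma 2.1.A]
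$$n(g)n(h)=t(g,h)\,n(gh),\qquad t(g,h)=\prod_{\alpha>0,\ g^{-1}\alpha<0,\ (gh)^{-1}\alpha>0}\alpha^\vee(-1).$$

**Lemma 1.** *Let $\mathcal G\to\Omega\rtimes\mathcal P$ be a homomorphism, and suppose that $R$ has a $\mathcal G$-frame. Choose $e_\alpha\in\ell_\alpha$ with $\langle e_\alpha,e_{-\alpha}\rangle=\operatorname{sgn}\alpha$, and write $g\,e_{g^{-1}\alpha}=f_g(\alpha)e_\alpha$. Then*
$$\xi(g)=r(g)\,n(g),\qquad r(g)=\prod_{\alpha>0}\alpha^\vee(f_g(\alpha)),$$
*defines a homomorphism $\mathcal G\to N(\mathbb F)\rtimes\mathcal P$ lifting the given one.*

*Proof.* The action and the pairing give
$$f_{gh}(\alpha)=f_g(\alpha)\cdot g\big(f_h(g^{-1}\alpha)\big),\qquad f_h(-\beta)^{-1}=\operatorname{sgn}(\beta)\operatorname{sgn}(h^{-1}\beta)\,f_h(\beta).$$
Rewrite $g(r(h))$ as a product over $\alpha>0$, and put $\beta=g^{-1}\alpha$. The factor at $\alpha$ is $\alpha^\vee(gf_h(\beta))$ if $\beta>0$, and $\alpha^\vee(gf_h(-\beta)^{-1})$ if $\beta<0$. In the second case it differs from $\alpha^\vee(gf_h(\beta))$ by $\alpha^\vee(-1)$ exactly when $h^{-1}\beta>0$. Thus $r(g)\,g(r(h))=r(gh)\,t(g,h)$. Since $t(g,h)^2=1$, the lemma follows. ∎

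**Lemma 2.** *Let $\Lambda=\langle\mathrm{Fr}\rangle\times\Lambda'$ be a free abelian group of finite rank acting on $\Sigma$. Then $\Sigma$ has a $\Lambda$-frame defined over $\mathbb Z$, and hence one over every $\mathbb F$. We can arrange that the generator of the stabilizer of $\alpha$ in $\langle\mathrm{Fr}\rangle$ acts on $\ell_\alpha$ by $-1$ if $-\alpha\in\langle\mathrm{Fr}\rangle\alpha$, and by $1$ otherwise.*

*Proof.* Treat each orbit of $\Lambda\times\{\pm1\}$ separately. The stabilizer $\Lambda_\pm$ of $\{\alpha,-\alpha\}$ is free abelian. Its quotient by $\Lambda_\pm\cap\langle\mathrm{Fr}\rangle$ embeds in $\Lambda'$. So $\Lambda_\pm$ has a basis containing a generator of $\Lambda_\pm\cap\langle\mathrm{Fr}\rangle$.

Let a basis element act on the symplectic plane $\mathbb Ze_\alpha\oplus\mathbb Ze_{-\alpha}$ by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if it exchanges $\pm\alpha$, and trivially otherwise. These matrices commute, so they define an action of $\Lambda_\pm$. Induce it to $\Lambda$. The last assertion holds because the displayed matrix has square $-1$ and $\Lambda$ is abelian. ∎

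Together, the lemmas show that *every commuting tuple in $\Omega\rtimes\mathcal P$ lifts to a commuting tuple in $N(\mathbb F)\rtimes\mathcal P$.*

**Frames and $\chi$-data.** Take $\mathcal G=W$ and $\mathbb F=\mathbb C$. The stabilizer $W_\alpha$ acts on $\ell_\alpha$ by a character $\chi_\alpha$, and these characters are $\chi$-data. Indeed, for symmetric $\alpha$, the requirement that $\chi_\alpha$ extend the quadratic character of $F_{\pm\alpha}^\times$ says that $\ell_\alpha\oplus\ell_{-\alpha}=\mathrm{Ind}_{W_\alpha}^{W_{\pm\alpha}}\chi_\alpha$ has determinant $1$. Conversely, induction from $W_{\pm\alpha}$ turns $\chi$-data into a frame, unique up to isomorphism. Inflation of $\chi$-data is pull-back of frames.

For the dual group, Lemma 1 then gives the Langlands–Shelstad homomorphism. To check this, use the notation $w_i,u_i,v_0,v_1$ of [LS, §2.5], with $v_0=1$. Take the basis $w_i^{-1}e_{\pm\alpha}$, where $\langle e_\alpha,e_{-\alpha}\rangle=1$ and, for symmetric $\alpha$, $v_1e_{-\alpha}=e_\alpha$. Then $f_w(w_i^{-1}\alpha)=\chi_\alpha(v_0(u_i(w)))$. These are the factors of their cochain for the gauge $q$ with $q(w_i^{-1}\alpha)=1$.

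To adapt this basis to $\operatorname{sgn}$, negate those $e_\beta$ with $q(\beta)=1$ and $\beta<0$. Writing $\beta'=w^{-1}\beta$, the cochain acquires a factor $\beta^\vee(-1)$ for each $\beta>0$ such that
$$\big(q(\beta)=q(\beta')=1,\ \beta'<0\big)\quad\text{or}\quad\big(q(\beta)=-1,\ q(\beta')=1,\ \beta'>0\big).$$
This is the change of gauge in [LS, §2.4]. Any other adapted basis conjugates $\xi$ by an element of the torus.

## 3. Parameters: proof of (a)

Let $(S,\theta)$ satisfy (N1) and (N2). After conjugating by $\Omega$, assume that $R^0$ is a standard Levi subsystem and that $I$ preserves its positive roots. Put $\Sigma_0=R^0/I$. The map
$$R\longrightarrow\Sigma_0\sqcup\Sigma_1$$
has three properties:

- $\operatorname{sgn}$ is constant on its fibres;
- $I$ acts trivially on $\Sigma_0$;
- $\Omega^0$ acts trivially on $\Sigma_1$.

The frame defining $\xi$ is pulled back along this map. On $\Sigma_0$ it is the frame of Lemma 2 for $W/I=\langle\mathrm{Fr}\rangle$. We compute $\xi$ in a pulled-back basis, and put $\varphi=\varphi_\theta\xi$. By tameness, $\xi(w)=1\rtimes w$ for $w\in P$. So $\varphi$ is torally wild, and $\widehat M$ is the centralizer of $\varphi(P)$.

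**Lemma 3.**

1. *$\xi(I)$ preserves the standard pinning of $\widehat M$.*
2. *Two commuting elements of $\Omega^0\cap\Omega(F)$ have lifts in $\widehat G_{\rm sc}$ that commute with each other and with $\xi(W)$.*
3. *(N3) holds if and only if $\widehat C:=\mathrm{Cent}(\varphi(I),\widehat G)^\circ$ lies in $\widehat T$.*

*Proof.* (i) An element $\tau\in I$ permutes the simple roots of $\widehat M$. If a Weyl group element sends a simple root to a simple root, its Tits lift matches the two root vectors of the pinning [Sp, 9.3.5]. So $n(\tau)$ preserves the pinning of $\widehat M$.

Next, $f_\tau=1$ on $R^0$, and $f_\tau$ is constant on each fibre over $\Sigma_1$. These fibres are $\Omega^0$-stable, so the sum over each is orthogonal to $R^0$. Hence $r(\tau)$ is central in $\widehat M$.

(ii) The two elements define an action of $W\times\mathbb Z^2$ on $R$. Extend the frame to this group: use Lemma 2 on $\Sigma_0$, and let $\mathbb Z^2$ act trivially on the frame over $\Sigma_1$. Apply Lemma 1 to $\widehat G_{\rm sc}$.

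(iii) Let $\tau$ generate $I/P$ topologically, and put $t=\varphi_\theta(\tau)$. Then $\widehat C=(\widehat M^{\varphi(\tau)})^\circ$. For a $\tau$-orbit $O\subset R^0$, let $\lambda_O$ be the sum of its coroots.

We recall the standard description of orbits under a pinned automorphism [KS, §1.3]. Call $(O',O)$ an *exceptional couple* if $O$ consists of the roots that are sums of two members of $O'$. This occurs only in components of type $A_{2n}$, and then $\lambda_{O'}=\lambda_O$.

- The restricted coroot of an orbit $O$ is $\lambda_O$, except that it is $2\lambda_{O'}$ for the first member of a couple.
- The automorphism $\xi(\tau)^{|O|}$ acts on the root lines of $O$ by $1$, except that it acts by $-1$ for the second member of a couple.

Now $\varphi(\tau)^{|O|}$ acts on these lines by that sign times $\lambda_O(t)$. So $\widehat C\subset\widehat T$ if and only if
$$\lambda_O(t)\ne1\ \text{ for ordinary orbits},\qquad\lambda_O(t)\ne\pm1\ \text{ for exceptional couples.}$$
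On the other hand, $\theta\circ\mathrm{Nm}_{F'/F}\circ\lambda$ has parameter $\lambda\circ\varphi_\theta|_{W_{F'}}$. For a restricted coroot $\lambda$, this parameter is trivial on $P$. So the character is non-trivial on units exactly when $\lambda(t)\neq1$. Thus (N3) is the same condition. ∎

We use two theorems of Steinberg on a semisimple automorphism of a connected complex reductive group [St, 7.5, 8.1]. It preserves a Borel pair. If the group is semisimple and simply connected, its fixed subgroup is connected.

**The map is well defined and injective.** Let the pair be non-singular. Then $\widehat C\subset\widehat T$, so $S_\varphi^\circ=(\widehat S^\Gamma)^\circ$. As $S$ is elliptic, $\varphi$ is discrete. The sum of the positive coroots of $\widehat M$ is a cocharacter of $\widehat C$, so
$$\widehat T=\mathrm{Cent}(\widehat C,\widehat M).\tag{1}$$

Suppose that $g$ conjugates $\varphi_{S,\theta}$ to $\varphi_{S_1,\theta_1}$. By (1), it normalizes $\widehat T$. After moving one pair by $\Omega$, we may assume $g\in\widehat T$. Then $S=S_1$, and $\varphi_\theta=\varphi_{\theta_1}$ on $P$. The two sets of $\chi$-data therefore agree. Hence $\varphi_\theta$ and $\varphi_{\theta_1}$ are cohomologous, and $\theta=\theta_1$.

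**The map is surjective.** Let $\varphi$ be discrete and torally wild. Let $\widehat M$ be the centralizer of $\varphi(P)$, and let $\widehat C$ be the connected centralizer of $\varphi(I)$.

Frobenius preserves a Borel pair of $\widehat C$, so it fixes the sum of the positive coroots. Discreteness forces this sum to vanish, so $\widehat C$ is a torus. Likewise $\varphi(\tau)$ preserves a Borel pair of $\widehat M$, whose sum of positive coroots is a cocharacter of $\widehat C$. The torus of this pair is therefore $\mathrm{Cent}(\widehat C,\widehat M)$. It contains $\widehat C$ and is normalized by $\varphi(W)$. Conjugate it to $\widehat T$.

The action of $\varphi(W)$ on $\widehat T$ defines $S$. This torus is tame because $\varphi(P)$ centralizes $\widehat M$. It is elliptic because $\widehat S^\Gamma\subset S_\varphi$.

Factor $\varphi$ using any tame $\chi$-data, obtaining a pair $(S,\theta_1)$ that satisfies (N1) and (N2). Factor $\varphi$ again using the $\chi$-data assigned to $(S,\theta_1)$, obtaining $\theta$. The two characters agree on $S(F)_{0+}$, so $\varphi=\varphi_{S,\theta}$. Lemma 3(iii) gives (N3).

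For any parameter, the image of $P$ in $\widehat G$ is a finite $p$-group, so it normalizes a maximal torus [SS, II.5.16]. If $p\nmid|\Omega|$, it lies in that torus.

**The centralizer.** An element of $A$ fixes $\varphi_\theta|_P$, since $P$ acts trivially on $\widehat S$. Its lifts therefore lie in $\widehat M$, so $A\subset\Omega^0$.

By (1), $S_\varphi$ normalizes $\widehat T$. It maps to $\Omega^0\cap\Omega(F)$ with kernel $\widehat S^\Gamma$. Given $u\in\Omega^0\cap\Omega(F)$, take a lift $\hat n_u$ centralizing $\xi(W)$, by Lemma 3(ii). For $b\in\widehat S$, in additive notation,
$$b\,\hat n_u\in S_\varphi\iff\partial b=(u-1)\varphi_\theta.\tag{2}$$
This equation is solvable exactly when $u\theta=\theta$. So $1\to\widehat S^\Gamma\to S_\varphi\to A\to1$ is exact, and the sequence in (a) follows.

Finally, the commutator of two elements of $S_\varphi\subset\widehat M$ has a canonical lift to $\widehat M_{\rm sc}$, which is fixed by $\varphi(\tau)$. That fixed group is connected, so it maps into $\widehat C\subset\widehat T$. Hence $A$ is abelian. ∎

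## 4. Finite groups

Let $\mathsf H$ be a connected reductive $k$-group and $\mathsf S$ a maximal $k$-torus, with image $\mathsf S_{\rm ad}$ in $\mathsf H_{\rm ad}$. A $k$-automorphism of $\mathsf H$ that is trivial on $\mathsf S$ is $\mathrm{Ad}(t)$ for a unique $t\in\mathsf S_{\rm ad}(k)$.

Fix a $k$-pinning, with torus $\mathsf T$ and unipotent radical $\mathsf U$. Let $\mathcal P_0$ be the group of $k$-automorphisms preserving it.

**Lemma 4.** *Let $\gamma_1,\gamma_2$ be $k$-automorphisms of $(\mathsf H,\mathsf S)$ that commute on $\mathsf S$. There are commuting elements $h_i\sigma_i\in\mathsf H(k)\rtimes\mathcal P_0$ that act on $\mathsf S$ as $\gamma_i$. If $\gamma_i$ is inner, then $\sigma_i=1$.*

*Proof.* Write $\mathsf S=g\mathsf Tg^{-1}$, and put $\mathcal P=\mathcal P_0\times\langle\mathrm{Fr}\rangle$. Conjugating $\gamma_1,\gamma_2,\mathrm{Fr}$ by $g^{-1}$ gives three commuting elements of $\Omega(\mathsf T,\mathsf H)\rtimes\mathcal P$. By §2 they have commuting lifts $m_1\sigma_1$, $m_2\sigma_2$ and $m\,\mathrm{Fr}$.

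By Lang's theorem for the torus, we can change $g$ within $g\mathsf T$ so that $g^{-1}\mathrm{Fr}(g)=m$. Then $g(m\,\mathrm{Fr})g^{-1}=\mathrm{Fr}$. The elements $h_i\sigma_i=g(m_i\sigma_i)g^{-1}$ commute with each other and with $\mathrm{Fr}$. In particular, $h_i\in\mathsf H(k)$. ∎

Let $\vartheta$ be a character of $\mathsf S(k)$ that is non-singular in the sense of [DL, 5.15]. Put
$$\widetilde{\mathsf H}=\mathsf H\rtimes\mathsf S_{\rm ad},\qquad\tilde\vartheta=\vartheta\boxtimes1\ \text{ on }\ \mathsf S(k)\times\mathsf S_{\rm ad}(k).$$
The centre $\{(s,\bar s^{-1}):s\in\mathsf S\}$ of $\widetilde{\mathsf H}$ is connected. We use the following standard facts.

- The non-singular character $\tilde\vartheta$ has trivial stabilizer in the Weyl group, since the centre is connected. So its Deligne–Lusztig character is, up to sign, that of an irreducible representation $(\kappa,V)$ of $\widetilde{\mathsf H}(k)$ [DL, 5.16, 6.8]. The centre acts by $\tilde\vartheta$.
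- The restriction of $V$ to $\mathsf H(k)$ is $\pm R_{\mathsf S}^{\mathsf H}\vartheta$ [DM, 13.22]. It is cuspidal if $\mathsf S$ is elliptic [DL, 8.3].
- Let $\mathsf A$ be the stabilizer of $\vartheta$ in $N_{\mathsf H}(\mathsf S)(k)/\mathsf S(k)$. Then $\dim\mathrm{End}_{\mathsf H(k)}V=|\mathsf A|$. Non-conjugate pairs $(\mathsf S,\vartheta)$ give disjoint representations of $\mathsf H(k)$ [DL, 6.8].
- Each non-degenerate character of $\mathsf U(k)$ occurs in $V$ exactly once [DL, 10.7].

A $k$-automorphism $\gamma$ of $(\mathsf H,\mathsf S,\vartheta)$ acts on $\widetilde{\mathsf H}$ and preserves $\tilde\vartheta$. So there is $C_\gamma\in\mathrm{GL}(V)$, unique up to a scalar, with
$$C_\gamma\,\kappa(y)\,C_\gamma^{-1}=\kappa(\gamma y)\qquad(y\in\widetilde{\mathsf H}(k)).$$

**Proposition 5.**

1. *If $[\gamma_1,\gamma_2]=\mathrm{Ad}(t)$ with $t\in\mathsf S_{\rm ad}(k)$, then $[C_{\gamma_1},C_{\gamma_2}]=\kappa(t)$.*
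2. *As $m$ runs over representatives of $\mathsf A$, the operators $D_m=C_{\mathrm{Ad}(m)}\kappa(m)^{-1}$ form a basis of $\mathrm{End}_{\mathsf H(k)}V$. Moreover $p\nmid|\mathsf A|$.*

*Proof.* (i) The pairs $(\gamma,C_\gamma)$ form a group, in which the pairs $(\mathrm{Ad}(t),\kappa(t))$ form a normal subgroup. The claim is that our two elements commute in the quotient. We may therefore assume $\gamma_i=\mathrm{Ad}(h_i)\sigma_i$, as in Lemma 4.

The $\gamma_i$ now commute, so $C_{\gamma_1}C_{\gamma_2}=c\,C_{\gamma_2}C_{\gamma_1}$ for a scalar $c$. The operator $B_i=\kappa(h_i)^{-1}C_{\gamma_i}$ satisfies $B_i\kappa(h)=\kappa(\sigma_ih)B_i$ for $h\in\mathsf H(k)$. Since $h_1\sigma_1(h_2)=h_2\sigma_2(h_1)$, we get $B_1B_2=c\,B_2B_1$.

The sum of the simple root coordinates is a $\mathcal P_0$-invariant $k$-homomorphism $\mathsf U\to\mathbb G_a$. Composing it with a non-trivial character of $k$ gives a $\mathcal P_0$-invariant non-degenerate character of $\mathsf U(k)$. Both $B_i$ preserve its eigenspace in $V$, which is a line. Hence $c=1$.

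(ii) For $w\in\mathsf A$, the map $1-w$ factors through $\mathsf S_{\rm ad}\to\mathsf S$. Put $\delta_w(t)=\vartheta((1-w)t)$ for $t\in\mathsf S_{\rm ad}(k)$. Then $w\mapsto\delta_w$ is a homomorphism.

If $m$ represents $w$, then $m^{-1}(1,t)m=((w^{-1}-1)t,\,t)$ in $\widetilde{\mathsf H}$. So $\delta_w=1$ only if $w$ fixes $\tilde\vartheta$, that is, only if $w=1$. Thus $\mathsf A$ embeds in the dual of $\mathsf S_{\rm ad}(k)$, and has order prime to $p$.

The automorphism of $\widetilde{\mathsf H}$ induced by $\mathrm{Ad}(m)|_{\mathsf H}$ sends $m^{-1}(1,t)m$ to $((1-w)t,\,wt)$. This is $(1,t)$ times a central element that acts by $\delta_w(t)$. Hence
$$D_m\,\kappa(t)\,D_m^{-1}=\delta_w(t)\,\kappa(t).$$
The $D_m$ commute with $\mathsf H(k)$. They are eigenvectors for conjugation by $\mathsf S_{\rm ad}(k)$ with distinct characters, so they are linearly independent. Their number is the dimension of the endomorphism algebra. ∎

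## 5. Representations: proof of (b)

### 5.1. Twisted group algebras

A *twisted group algebra* of a finite abelian group is a $\mathbb C$-algebra graded by it, whose homogeneous pieces are lines spanned by units $y_a$. The pairing $e(a,b)=[y_a,y_b]\in\mathbb C^\times$ is bimultiplicative.

*This pairing determines the graded algebra.* Indeed, write the group as a product of cyclic groups $\langle a_i\rangle$ of orders $d_i$. After rescaling, the algebra has the presentation $y_i^{d_i}=1$, $[y_i,y_j]=e(a_i,a_j)$. Two graded isomorphisms differ by a character of the group.

For example, let $\theta$ be an invariant character of a normal subgroup of a group $N$, with finite abelian quotient. Then $\mathbb C[N]_\theta:=\mathbb C[N]/(s-\theta(s))$ is a twisted group algebra with pairing $\theta([n,n'])$. Its simple modules are the members of $\mathrm{Irr}(N,\theta)$.

### 5.2. Depth zero

Let $M$ be a reductive $F$-group. Let $S\subset M$ be an elliptic maximal torus for which $I$ preserves a positive system of roots. Let $\theta$ be a depth-zero character satisfying (N3). We use the following structure theory [KalR, §3.4].

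- $S$ determines a vertex $x$ of the reduced building. Put $K=M(F)_x$, $K_0=M(F)_{x,0}$ and $K_+=M(F)_{x,0+}$. The group $K$ contains $N=N_M(S)(F)$, and $K/K_0$ is abelian.
- $K_0/K_+=\mathsf H(k)$ for a connected reductive group $\mathsf H$, on which $K$ acts. The torus $S$ reduces to an elliptic maximal torus $\mathsf S$, with $X_*(\mathsf S)=X_*(S)^I$. The group $S(F)\cap K_0$ maps onto $\mathsf S(k)$ with kernel $S(F)_{0+}$. The resulting character $\vartheta$ is non-singular.
- Two such tori with the same $x$ and $\mathsf S$ are $K_+$-conjugate. So $N\cap K_0$ maps onto $N_{\mathsf H}(\mathsf S)(k)$, with kernel $S(F)_{0+}$.

An element $s\in S(F)$ acts on $\mathsf H$ as some $\bar s\in\mathsf S_{\rm ad}(k)$. The group $J=S(F)K_0$ is normal of finite index in $K$. Define
$$\kappa_\theta(sh)=\theta(s)\,\kappa(\bar s)\,\kappa(h)\quad(s\in S(F),\ h\in K_0),\qquad\pi_{S,\theta}=\text{c-Ind}_J^{M(F)}\kappa_\theta .$$
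The central character of $V$ shows that $\kappa_\theta$ is well defined.

This is the representation of [KalR] and [Kal]. Indeed, if $Y$ is the Deligne–Lusztig variety of $\mathsf H$, then that of $\widetilde{\mathsf H}$ is $Y\times\mathsf S_{\rm ad}(k)$. So $\kappa(\bar s)$ is induced by conjugation on $Y$, as in those papers.

Let $\delta$ be a character of $M(F)$ that is trivial on $K_+$ and on the image of $M_{\rm sc}(F)$. It gives a character $\delta\boxtimes1$ of $\widetilde{\mathsf H}(k)$, trivial on the image of $\mathsf H_{\rm sc}(k)$. Deligne–Lusztig induction commutes with twisting by such characters [DL, 1.27]. Hence
$$\pi_{S,\theta\delta}\cong\delta\otimes\pi_{S,\theta}.\tag{3}$$

If $n\in N$ fixes $\vartheta$, put $C_n=C_{\mathrm{Ad}(n)}$. Then $C_n\kappa_\theta(y)C_n^{-1}=\kappa_{n\theta}(nyn^{-1})$ for $y\in J$. So we have an isomorphism
$$\Psi_n:\pi_{S,\theta}\to\pi_{S,n\theta},\qquad(\Psi_nf)(g)=C_n\,f(n^{-1}g).$$
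Clearly $\Psi_n\Psi_{n'}\in\mathbb C^\times\Psi_{nn'}$. For $s\in S(F)$, the choice $C_s=\kappa(\bar s)$ gives $\Psi_s=\theta(s)^{-1}$.

**Proposition 6.** *The representation $\pi_{S,\theta}$ is a finite direct sum of irreducible depth-zero supercuspidal representations. Non-conjugate pairs give disjoint representations. Let $N_\theta$ be the stabilizer of $\theta$ in $N$. The $\Psi_n$, for $n\in N_\theta/S(F)$, form a basis of $\mathrm{End}(\pi_{S,\theta})$, and*
$$[\Psi_n,\Psi_{n'}]=\theta([n,n'])^{-1}\qquad\text{whenever }[n,n']\in S(F).$$

*Proof.* Consider irreducible representations of $K/K_+$ that are cuspidal on $\mathsf H(k)$. They induce to irreducible supercuspidal representations of $M(F)$. The induced representation determines the vertex and the inducing representation up to conjugacy [MP, 3.5, 6.6]. This gives the first assertion, and lets us compute homomorphisms after inducing only to $K$.

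If two of our representations share a constituent, we may thus conjugate them to have the same vertex. By §4 and the conjugacy of tori, we may also assume that they have the same $S$ and $\vartheta$. Call the two characters $\theta$ and $\theta'$. We claim that the $\Psi_n$ with $n\theta=\theta'$, taken modulo $S(F)$, form a basis of $\mathrm{Hom}(\pi_{S,\theta},\pi_{S,\theta'})$.

First consider $\mathrm{Hom}_J(\kappa_\theta,\kappa_{\theta'})$. As $\theta'$ varies, these are distinct eigenspaces of $\mathrm{End}_{\mathsf H(k)}V$ under conjugation by the $\kappa(\bar s)$. For $m\in N\cap K_0$ fixing $\vartheta$, the operator $D_m$ lies in $\mathrm{Hom}_J(\kappa_\theta,\kappa_{m\theta})$ and induces $\Psi_m$. By Proposition 5(ii), the $D_m$ with $m\theta=\theta'$ form a basis of $\mathrm{Hom}_J(\kappa_\theta,\kappa_{\theta'})$.

By Mackey's formula, $\mathrm{Hom}(\pi_{S,\theta},\pi_{S,\theta'})$ is the direct sum over $g\in K/J$ of the spaces of maps
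$$f\mapsto Df(g^{-1}\,\cdot\,),\qquad\text{where }D\kappa_\theta(y)=\kappa_{\theta'}(gyg^{-1})D\ \text{ for }y\in J.$$
If $D\ne0$, then $g(\mathsf S,\vartheta)$ is $\mathsf H(k)$-conjugate to $(\mathsf S,\vartheta)$. So we may take $g=n\in N$ fixing $\vartheta$. The operators $D$ then form the space $\mathrm{Hom}_J(\kappa_{n\theta},\kappa_{\theta'})\,C_n$. By the previous paragraph, this summand has as a basis the $\Psi_{mn}$ with $mn\theta=\theta'$. This proves the claim.

Finally, let $[n,n']=s\in S(F)$. Proposition 5(i) gives $[C_n,C_{n'}]=\kappa(\bar s)$. Hence $[\Psi_n,\Psi_{n'}]=\theta(s)^{-1}$. ∎

### 5.3. Arbitrary depth

Identify $S$ with $jS\subset G'$, and let $M\subset G'$ be the twisted Levi subgroup with roots $R^0$. We use two general results, neither of which involves regularity.

**Yu's construction** ([Yu1], [Fi]). Take a tower $M=G^0\subset\dots\subset G^d=G'$ of tame twisted Levi subgroups, with $Z(M)/Z(G')$ anisotropic. Take characters $\mu_i$ of $G^i(F)$ satisfying Yu's genericity and depth conditions, and put $\mu=\prod\mu_i|_{M(F)}$. Each irreducible depth-zero supercuspidal representation $\sigma$ of $M(F)$ then gives an irreducible supercuspidal representation $\mathrm{Yu}(\sigma)$ of $G'(F)$.

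Two such data give isomorphic representations if and only if, after conjugation by $G'(F)$, the towers agree, the characters are refactorizations of each other, and $\sigma\otimes\mu\cong\sigma'\otimes\mu'$ ([HM, Thm. 6.6], [KalR, Cor. 3.5.5]). A refactorization changes $\mu$ by a depth-zero character.

Like [Kal], we use the twisted construction of [FKS]. It first multiplies the inducing representation of $\sigma$ by a sign character of $K/K_+$. That character is canonically attached to the tower, the depths and the vertex, so the statements above are unchanged.

**Howe factorization** ([KalR, 3.6.6, 3.6.7]). The pair $(S,\theta)$ determines such a tower. There are characters $\mu_i$ as above, trivial on the image of $G^i_{\rm sc}(F)$, such that $\theta_0=\theta\mu^{-1}$ has depth zero. Any two choices are refactorizations of each other.

Since $\mu$ is trivial on the image of $M_{\rm sc}(F)$, the character $\theta_0$ satisfies (N3). For the same reason, $\theta_0$ and $\theta$ have the same stabilizer in $\Omega^0\cap\Omega(F)$. Define
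$$\pi_j=\mathrm{Yu}(\pi_{S,\theta_0}),$$
extending $\mathrm{Yu}$ additively. By (3), this is independent of the factorization.

Since $A\subset\Omega^0$, we have $N_j=N_{\theta_0}$. The quotient $N_j/S(F)\subset A$ is abelian, and $\theta=\theta_0$ on commutators. Proposition 6 and §5.1 give
$$\mathrm{End}(\pi_{S,\theta_0})\cong\mathbb C[N_j]_{\theta^{-1}}.$$
The constituents of $\pi_{S,\theta_0}$ correspond to the simple modules of this algebra, with multiplicity equal to dimension. Those modules are the duals of the members of $\mathrm{Irr}(N_j,\theta)$. As $\mathrm{Yu}$ is injective on isomorphism classes, we obtain the decomposition in (b).

Suppose that the representations attached to $(S,\theta)$ and $(S_1,\theta_1)$ share a constituent. Let $\mu'$ be the character of the factorization of $\theta_1$. After conjugation, the towers agree and $\delta=\mu/\mu'$ has depth zero. By (3), $\pi_{S,\theta_0\delta}$ and $\pi_{S_1,\theta_1/\mu'}$ share a constituent. Proposition 6 shows that these depth-zero pairs are $M(F)$-conjugate. Multiplying by $\mu'$ shows that the original pairs are conjugate. The converse is transport of structure. ∎

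## 6. The internal structure: proof of (c)

### 6.1. Good embeddings

Let $\Lambda'$ be a free abelian group of finite rank mapping onto $A$. We build a $(\Gamma\times\Lambda')$-frame over $F^s$.

- On $\Sigma_0$, use Lemma 2. The action has finite image, so it extends from $\langle\mathrm{Fr}\rangle$ to $\Gamma/I$.
- On $\Sigma_1$, choose non-zero $a_\alpha\in F^s$ with $a_{\sigma\alpha}=\sigma a_\alpha$ and $a_{-\alpha}=-a_\alpha$. For a symmetric orbit, take an element of trace zero in $F_\alpha/F_{\pm\alpha}$. Put $ge_\alpha=e_{g\alpha}$ and $\langle e_\alpha,e_{-\alpha}\rangle=a_\alpha$.

Pull this frame back to $R$, and apply Lemma 1 to $G_{\rm sc}$. We get a homomorphism $\xi':\Gamma\times\Lambda'\to G_{\rm sc}(F^s)\rtimes\Gamma$. By the theorem of Kneser and Bruhat–Tits, $H^1(F,G_{\rm sc})=1$. So there is $g$ with $g\xi'(\sigma)g^{-1}=1\rtimes\sigma$ for all $\sigma\in\Gamma$. Then $j_0=\mathrm{Ad}(g):S\to G$ is defined over $F$, and $g\xi'(\Lambda')g^{-1}$ is an abelian group of rational lifts of $A$. Thus $j_0$ is good.

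The base embeddings of [Kal] have a vertex $x$ that is special in $M$ over the maximal unramified extension. Every embedding with this property is good. Indeed, the Weyl group of $(\mathsf H,\mathsf S)$ is then all of $(\Omega^0)^I$, so $A\subset\mathsf A$. Lemma 4 gives commuting lifts in $N_{\mathsf H}(\mathsf S)(k)_\vartheta$. This group has order prime to $p$, by Proposition 5(ii). So its extension by the abelian pro-$p$ group $S(F)_{0+}$ splits, which gives commuting lifts in $M(F)$.

### 6.2. The pieces of the packet

Fix a good $j_0$. The rigid cohomology group $H^1_{\rm rig}(Z\to S)$ is functorially dual to $\pi_0(\widehat S^+)$, extending Tate–Nakayama duality [KalRI, Cor. 5.4].

Let a cocycle $z$ represent $\eta$. Twisting $G$ by $j_0(z)$ gives a rigid inner twist $G_\eta$, in which $j_0$ becomes an admissible embedding $j_\eta$. This identifies $H^1_{\rm rig}(Z\to S)$ with the set of isomorphism classes of rigid inner twists equipped with an admissible embedding [KalR, §5.3]. Isomorphisms of rigid inner twists are inner over the algebraic closure, and the automorphism group of $G_\eta$ is $G_\eta(F)$ [KalRI, §5.1].

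For $u\in A$, conjugation by a rational lift of $u$ is an isomorphism
$$(G_\eta,\ j_\eta\circ u^{-1})\cong(G_{u\eta},\ j_{u\eta}).$$
Hence the embedded pairs attached to $\eta$ and $\eta'$ are isomorphic exactly when $\eta'\in A\eta$. Also, $u$ is realized in $G_\eta(F)$ exactly when $u\eta=\eta$. Write $N_\eta=N_{j_\eta}$. By (b),
$$\Pi_\varphi\cong\coprod_{\eta\bmod A}\mathrm{Irr}(N_\eta,\theta),\qquad N_\eta/S(F)=A_\eta .\tag{4}$$

On the dual side, let $\mathcal S_\eta\subset\pi_0(S_\varphi^+)$ be the preimage of $A_\eta$. By Clifford's theorem, induction gives
$$\mathrm{Irr}\,\pi_0(S_\varphi^+)\cong\coprod_{\eta\bmod A}\mathrm{Irr}(\mathcal S_\eta,\eta).\tag{5}$$
In (4), dimension on the right is multiplicity in $\pi_{j_\eta}$. In (5), dimension on the right is the multiplicity of $\eta$. It remains to compare two twisted group algebras of $A_\eta$.

### 6.3. The commutators agree

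Write tori additively. For a map of $F$-tori $f:T_1\to T_2$, the group $H^1(F,T_1\to T_2)$ consists of pairs $(c,a)$, where $c\in Z^1(F,T_1)$ and $f(c)=\partial a$, modulo the pairs $(\partial t,f(t))$. Define $H^1(W,\widehat T_2\to\widehat T_1)$ in the same way.

There is a pairing between these two groups, functorial in the complex ([KS, App. A.3], and [Di2] in positive characteristic). For $a\in T_2(F)$ and $b\in\widehat T_1^\Gamma$, it satisfies
$$\langle(0,a),(\hat c,*)\rangle=\langle a,\hat c\rangle_{\rm Langlands}^{\,\epsilon},\qquad\langle(c,*),(0,b)\rangle=\langle c,b\rangle_{\rm Tate\text{–}Nakayama}.$$
Here $\epsilon=\pm1$ depends only on how the correspondence for tori is normalized. Its value will not matter.

**Proposition 7.** *The twisted group algebras $\mathbb C[N_\eta]_\theta$ and $\mathbb C[\mathcal S_\eta]_{\eta^\epsilon}$ of $A_\eta$ are isomorphic as graded algebras.*

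*Proof.* Fix $u,v\in A_\eta$. By §5.1, it suffices to compare the commutator pairings at $(u,v)$. Let $\bar z\in Z^1(F,S_{\rm ad})$ be the image of $z$. The maps $u-1$ and $v-1$ factor through $S_{\rm ad}\to S$.

*The $p$-adic side.* Choose commuting lifts $n_u,n_v\in G(F)$. Lifts of $u,v$ in $G_\eta(F)$ have the form $a_un_u$ and $a_vn_v$, where $a_u,a_v\in S(F^s)$ satisfy
$$\partial a_u=(u-1)\bar z,\qquad\partial a_v=(v-1)\bar z.$$
Their commutator is
$$d=(u-1)a_v-(v-1)a_u\in S(F).$$

*The dual side.* The transposes $u^*,v^*$ are the actions of $u^{-1},v^{-1}$ on $\widehat S$. Lemma 3(ii) gives commuting lifts $\hat n,\hat n'$ of $u^{-1},v^{-1}$ that centralize $\xi(W)$. By (2), lifts in $S_\varphi$ have the form $b_u\hat n$ and $b_v\hat n'$, where
$$\partial b_u=(u^*-1)\varphi_\theta,\qquad\partial b_v=(v^*-1)\varphi_\theta.$$
The commutator of their preimages in $S_\varphi^+$ is the image of
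$$\hat d=(u^*-1)b_v-(v^*-1)b_u\in\widehat{S_{\rm ad}}{}^{\,\Gamma}.$$
By functoriality of duality, $\eta$ takes the value $\langle\bar z,\hat d\rangle$ on this commutator.

*Comparison.* Consider the classes
$$y=(\bar z,a_u)\in H^1\big(F,\ S_{\rm ad}\xrightarrow{u-1}S\big),\qquad\hat y=(\varphi_\theta,b_u)\in H^1\big(W,\ \widehat S\xrightarrow{u^*-1}\widehat S\big).$$
Since $u$ and $v$ commute, $v-1$ is a morphism of complexes $[S_{\rm ad}\to S]\to[S\to S]$. Subtracting the coboundaries of $a_v$ and $b_v$ gives
$$(v-1)y=(0,-d),\qquad(v^*-1)\hat y=(0,-\hat d).$$
Functoriality says that $\langle(v-1)y,\hat y\rangle=\langle y,(v^*-1)\hat y\rangle$. Therefore
$$\theta(d)^\epsilon=\langle\bar z,\hat d\rangle.$$
A bimultiplicative pairing takes the same value at $(u^{-1},v^{-1})$ as at $(u,v)$. So the two commutator pairings agree. ∎

The simple modules of $\mathbb C[\mathcal S_\eta]_{\eta^\epsilon}$ are the members of $\mathrm{Irr}(\mathcal S_\eta,\eta)$ if $\epsilon=1$, and their duals if $\epsilon=-1$. In either case, Proposition 7 gives a dimension-preserving bijection
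$$\mathrm{Irr}(\mathcal S_\eta,\eta)\longrightarrow\mathrm{Irr}(N_\eta,\theta).$$
Choose one for each orbit $A\eta$. Together with (4) and (5), this proves (c). The algebras attached to a given $\eta$ do not change when $Z$ is enlarged, so the bijections can also be chosen compatibly for all $Z$. ∎
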